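# Exact normalized zero modes in random interacting Majorana chains of arbitrary size: linear modes versus modes of maximal complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a chain of $2N-1$ Majorana fermions with random hoppings and a fixed interaction of arbitrary range and strength, we determine when the exact normalized zero modes admit a compact form. The answer depends on the two flavors $a$ and $b$ defined by Time-Reversal. If the interaction involves only the flavor $b$, the edge mode remains linear. If a single interaction term in the bulk contains the flavor $a$, then almost surely every non-trivial normalized zero mode, even or odd, has an operator Schmidt rank within a factor 32 of the maximum across every cut, and cannot be expressed by radicals. The edge mode and the pseudo-spins then have an algebraic degree at least $2^{2^{N-2}-N-1}$. For the standard four-Majorana interaction, we also exclude non-normalized edge modes of bounded bond dimension.

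## I. Introduction

A normalized zero mode of a Hamiltonian $H$ is an operator with

$$\Gamma^\dagger=\Gamma,\qquad [H,\Gamma]=0,\qquad \Gamma^2=1. \tag{1}$$

It is even or odd according to its fermion parity. Throughout, Eq. (1) is required to hold exactly in finite size.

The even modes include the pseudo-spins of Many-Body-Localization [2]. The odd modes include the edge mode of the Kitaev chain [3], and exist whenever $H$ involves an odd number of Majorana fermions [4–6]. Monthus [1] organized both constructions for random models respecting the Parity $P$ and the Time-Reversal-Symmetry $T$, and solved the cases of three and five Majorana fermions by radicals. She found that the pseudo-Majorana operators of the second case are strongly constrained, and left open whether such a simplification exists for arbitrary sizes.

Explicit edge modes are known at all sizes in special models:

- The integrable XYZ chain has one that is a Matrix Product Operator (MPO) of bond dimension four [7,8]. Other integrable chains are treated in [9].
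- The disordered symmetric Kitaev chain, which is a free model in other variables, has a many-body one [10].
- Moudgalya and Motrunich [11] have constructed non-integrable interactions that preserve a free-fermion mode.

These works give sufficient conditions. In the other direction, resonances are known to obstruct the perturbative construction of edge modes [12,13]. The rigorous non-integrability results [14,15] concern sums of strictly local operators, so they do not cover modes with tails.

The goal of the present work is to obtain a necessary and sufficient condition for random chains of arbitrary size. The method is to continue the energy levels analytically around exceptional points. Such points were seen numerically to interconnect many-body spectra [16], and are known to emerge from free-fermion degeneracies [17]. The related Galois groups have been computed for short Heisenberg chains [18].

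Section II contains the model and the statement, and section III treats the solvable case. Sections IV and V determine how the levels are permuted, and section VI draws the consequences. Section VII is devoted to the standard interaction. Section VIII concludes, and the Appendix gives the spin-chain dictionary.

## II. Majorana chains with random hoppings and a fixed interaction

### A. Model

We use the notations

$$n=2N-1,\qquad m=N-1,\qquad D=2^m .$$

All operators considered below are polynomials in the Majorana operators $\gamma_1,\dots,\gamma_n$. The flavors $a_j=\gamma_{2j-1}$ and $b_j=\gamma_{2j}$ are respectively even and odd under the anti-unitary symmetry $T$. For $X\subset\{1,\dots,n\}$, the monomial $\gamma_X$ is the ordered product of the $\gamma_j$ with $j\in X$. The Hamiltonian is

$$H=H_0+gV,\qquad H_0=i\sum_{j=1}^{n-1}K_j\gamma_j\gamma_{j+1},\qquad V=\sum_{|X|\ {\rm even}}v_X\gamma_X . \tag{2}$$

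The hermitian operator $V$ and the real number $g\neq0$ are fixed. The hoppings $K_j$ are random with any joint probability density.

### B. Reminder on the free chain

One has $H_0=\frac12\sum_{j,l}A_{jl}\gamma_j\gamma_l$, where $A$ is tridiagonal with $A_{j,j+1}=-A_{j+1,j}=iK_j$. Its eigenvalues are $0,\pm\epsilon_1,\dots,\pm\epsilon_m$. An orthogonal change of the Majorana operators yields a linear zero mode $\Gamma_0$ and $m$ commuting bilinear pseudo-spins $\tau_k$, with

$$H_0=\sum_{k=1}^m\epsilon_k\tau_k,\qquad E_\sigma=\sum_{k=1}^m\sigma_k\epsilon_k,\qquad \sigma\in\Omega\equiv\{\pm1\}^m . \tag{3}$$

### C. List of the normalized zero modes

The even operators form the algebra of $D\times D$ matrices. The operator $\Upsilon=i^{m}\gamma_1\cdots\gamma_n$ is hermitian, squares to 1 and commutes with every $\gamma_j$. Each odd operator is $\Upsilon$ times an even one.

The discriminant of the $D\times D$ matrix $H$ is a homogeneous polynomial in $(K,g)$. It is not identically zero, as one sees for $g=0$, $K_{2k-1}=0$ and generic $K_{2k}=\epsilon_k$. So the spectrum is almost surely simple. In terms of the spectral projectors $\pi_\nu$, the even and odd normalized zero modes are then exactly [1,6]

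$$\Gamma_s=\sum_{\nu=1}^D s_\nu\pi_\nu\qquad\text{and}\qquad\Upsilon\Gamma_s,\qquad s_\nu=\pm1 . \tag{4}$$

A constant $s$ gives the *trivial* modes $\pm1,\pm\Upsilon$. A mode is *balanced* if half of the signs are positive. The pseudo-spins are balanced for any labelling of the levels. So is the *edge mode*, defined as the continuation in $g$ of $\Gamma_0=\pm\Upsilon\prod_k\tau_k$.

### D. Measures of complexity

Expand an operator as

$$O=\sum_{Y\subset\{1,\dots,\ell\}}\ \sum_{Y'\subset\{\ell+1,\dots,n\}}c_{YY'}\,\gamma_Y\gamma_{Y'} . \tag{5}$$

Its *Schmidt rank* $R_\ell(O)$ is the rank of the matrix $c$. It is at most $2^{\min(\ell,n-\ell)}$, and it is a lower bound for the bond dimension of any exact MPO. It is subadditive, and submultiplicative on operators of definite parity.

The coefficients of a normalized zero mode are algebraic functions of the hoppings. The *algebraic degree* of the mode is its number of branches.

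### E. Main result

**Theorem.**

**(A)** Assume that $V$ respects $T$ and that its monomials with $|X|\ge4$ contain only the flavor $b$. Then almost surely the edge mode is linear in the $a_j$, has $R_\ell\le2$, and involves a single square root. For $N\ge6$, it is up to its sign the only non-trivial odd normalized zero mode expressible by radicals.

**(B)** Assume that $V$ has one monomial with $|X|\ge4$ that contains some $a_j$ and none of $\gamma_1,\gamma_2,\gamma_{n-1},\gamma_n$. Then almost surely every non-trivial normalized zero mode $\Gamma$ has the following properties.

1. Across every cut, $R_\ell(\Gamma)\ge 2^{\min(\ell,n-\ell)-5}$.
2. It contains a monomial of at least $2N-6$ Majorana operators if it is even, and of at least $2N-5$ if it is odd.
3. It is not expressible by radicals in the hoppings. If it is balanced, its algebraic degree is at least $2^{2^{N-2}-N-1}$.

For any finite set of $T$-symmetric local terms repeated along a sufficiently long chain, exactly one of the two cases holds. Since $V$ is arbitrary, one may also condition on a random $V$. This covers the general model of [1] for $N\ge5$, as well as ladders and higher-dimensional lattices that contain a path through all their sites.

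## III. Interactions involving only the flavor $b$

This direction is elementary, and is an instance of the mechanism of [11]. A $T$-symmetric bilinear couples one $a$ with one $b$. In case (A), the Hamiltonian thus reads

$$H=i\sum_{k=1}^{N-1}\sum_{j=1}^{N}M_{kj}\,b_ka_j+H_b ,$$

where $H_b$ is an even polynomial in the $b_k$ and commutes with every $a_j$.

Let $\psi_j$ be $(-1)^j$ times the minor of $M$ obtained by deleting the column $j$. Then $M\psi=0$, and $\psi\ne0$ almost surely. Hence

$$\Gamma^{\rm lin}=\frac{\sum_j\psi_ja_j}{\sqrt{\sum_j\psi_j^2}} \tag{6}$$

satisfies Eq. (1) and reduces to $\Gamma_0$ at $g=0$. If $V$ has no bilinear part, then up to a global sign

$$\psi_j=\prod_{k<j}K_{2k-1}\prod_{k\ge j}K_{2k}. \tag{7}$$

The uniqueness statement is proved in section VI A.

## IV. Permutations of the levels by analytic continuation

### A. Reminder on the monodromy group

Let $\mathcal U$ be the set of complex couplings $(K,g)$ for which the $D$ eigenvalues are distinct. It is the complement of an algebraic hypersurface, so it is connected. On $\mathcal U$, the projectors

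$$\pi_\nu=\prod_{\mu\ne\nu}\frac{H-E_\mu}{E_\nu-E_\mu}$$

are locally analytic, and each closed loop permutes them. These permutations form the monodromy group $\mathcal M$, which coincides with the Galois group of the characteristic polynomial over the rational functions of the couplings [19]. The branches of $\Gamma_s$ are the operators $\Gamma_{s'}$ with $s'$ in the $\mathcal M$-orbit of $s$.

Any loop can be pushed off the hyperplane $g=0$, and the projectors then depend only on $K/g$. So the same group governs the dependence on $K$ at every fixed $g\ne0$. Loops at weak interaction will therefore give information at any strength.

We take the base point at $g=0$ and label the levels by $\sigma\in\Omega$. Let $W$ be the group generated by the permutations and the sign changes of the coordinates $\sigma_k$. Moving the base point inside $g=0$ changes the labels only by an element of $W$.

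### B. Loops of the free chain

Start from $g=0$, $K_{2k-1}=0$ and generic $K_{2k}=\epsilon_k$.

If $K_1$ alone is varied, then $\epsilon_1=\sqrt{K_1^2+K_2^2}$. A loop around $K_1=iK_2$ reverses $\sigma_1$.

If $q=K_{2k+1}$ alone is varied, then

$$\epsilon_k\pm\epsilon_{k+1}=\sqrt{(K_{2k}\pm K_{2k+2})^2+q^2}.$$

A loop around $q=i(K_{2k}-K_{2k+2})$ exchanges $\sigma_k$ and $\sigma_{k+1}$.

Each of these complex lines contains only finitely many points outside $\mathcal U$, which the loops can avoid. For any $V$, we conclude that

$$W\subset\mathcal M . \tag{8}$$

### C. A resonance involving an odd number of modes

From now on we assume (B), which forces $m\ge4$. For a set $F$ of coordinates, we write $\Omega_F=\{\pm1\}^F$, and $\sigma^F$ denotes $\sigma$ with the coordinates in $F$ reversed.

**Lemma 1.** There exist real hoppings $K^*$, a set $F$ of odd size with $3\le|F|\le m-1$, and a pattern $x\in\Omega_F$ such that:

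1. One mode $u\in F$ is an isolated dimer, so that $\epsilon_u$ is its hopping.
2. The only degeneracies of $H_0(K^*)$ are the pairs $\{(x,y),(-x,y)\}$, where $y$ runs over the configurations of the other coordinates.
3. One has $\langle x,y|V|{-x},y\rangle\ne0$ for at least one $y$.

*Proof.* Let $X$ be the monomial of (B) and choose a site $a_j\in X$. Keep only the hoppings of the dimers

$$(a_1b_1)\cdots(a_{j-1}b_{j-1})\quad a_j\quad(b_ja_{j+1})\cdots(b_{N-1}a_N). \tag{9}$$

Call a dimer *empty*, *half-filled* or *full* when it shares 0, 1 or 2 sites with $X$. The two outermost dimers are empty. The number of half-filled dimers is odd, because $|X|$ is even and $a_j\in X$. Each even monomial reverses exactly the pseudo-spins of the dimers that it meets in one site.

*First case: at least three dimers are half-filled.* Let $F$ be their set and let $u$ be any of them. The matrix elements $\langle\sigma|V|\sigma^F\rangle$ come from the monomials of $V$ that reverse exactly $F$. Their sum is non-zero, since monomials are linearly independent and $\gamma_X$ is one of them. So $\langle\sigma|V|\sigma^F\rangle\neq0$ for some $\sigma$.

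*Second case: a single dimer $u$ is half-filled.* We first arrange that a full dimer is adjacent to an empty one. Suppose that this fails, and assume by reflection that $u$ lies to the right of $a_j$. Then all the dimers to the left of $a_j$ and to the right of $u$ are empty. Since $|X|\ge4$, the dimers between $a_j$ and $u$ exist and are all full. Now replace $a_j$ by $a_{j+1}\in X$ in Eq. (9). The new dimer $(a_jb_j)$ is full, its left neighbor is empty, and $u$ is still the only half-filled dimer.

Let $Q$ be the four sites of these two adjacent dimers, and let $w=i\gamma_l\gamma_{l+1}$ be the link between them. Switch on this link, so that $Q$ carries two modes, with a Hamiltonian $H_Q$ depending linearly on three hoppings. Let $F$ consist of $u$ and these two modes.

Let $V'$ be the sum of the monomials of $V$ that meet $u$ in one site, and meet $Q$ and every remaining dimer in an even number of sites. Only $V'$ contributes to $\langle\sigma|V|\sigma^F\rangle$. As $V'$ commutes with the parity of $Q$, each of its matrix elements reverses either both modes of $Q$ or neither. If all the elements $\langle\sigma|V|\sigma^F\rangle$ vanished, $V'$ would therefore commute with $H_Q$.

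But $\gamma_X$ occurs in $V'$ and anticommutes with $w$, so that $[w,V']\ne0$. Hence $[H_Q,V']\neq0$ when the three hoppings lie outside a proper linear subspace. We choose them so, with the two energies of $Q$ rationally independent. Then again $\langle\sigma|V|\sigma^F\rangle\neq0$ for some $\sigma$.

*Tuning to resonance.* In both cases, the eigenvectors do not depend on the hoppings of the isolated dimers. Let $x$ be the restriction of $\sigma$ to $F$. Choose the $\epsilon_k$ with $k\ne u$ rationally independent, and fix $\epsilon_u$ by

$$\sum_{k\in F}x_k\epsilon_k=0 . \tag{10}$$

The only non-zero relations $\sum_k\eta_k\epsilon_k=0$ with $\eta_k\in\{0,\pm1\}$ are then Eq. (10) and its opposite. This gives the second property. Finally, $|F|\le m-2$ in the first case and $|F|=3$ in the second. ∎

### D. Loop around the resonance

Shift $\epsilon_u$ by a small $\delta>0$ and set $g=t\delta$, so that

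$$H=H_0(K^*)+\delta\,(\tau_u+tV).$$

The two states of the degenerate pair $y$ have opposite values of $\tau_u$. By degenerate perturbation theory, the square of their splitting is $\delta^2[\Delta_y(t)+O(\delta)]$, uniformly for bounded complex $t$, with

$$\Delta_y(t)=(2+\alpha_yt)^2+4|\beta_y|^2t^2 . \tag{11}$$

Here $\alpha_y$ is the real difference between the two diagonal elements of $V$, and $\beta_y$ is the off-diagonal element.

By Lemma 1 some $\beta_y$ is non-zero, and the corresponding $\Delta_y$ has a non-real root $t_0$. Since all the $\Delta_y$ are real polynomials of degree at most two, $t_0$ is a simple root of each one that vanishes there.

Consider a loop starting at $t=0$ that winds once around $t_0$ and around no other root of any $\Delta_y$. For small $\delta$, it stays in $\mathcal U$. It exchanges $(x,y)$ and $(-x,y)$ exactly for $y$ in the non-empty set $\Sigma=\{y:\Delta_y(t_0)=0\}$. Call this permutation $G_\Sigma\in\mathcal M$.

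The dependence on $y$ can be removed. Conjugating $G_\Sigma$ by the sign change of a coordinate $j\notin F$ gives $G_{\Sigma'}$, where $\Sigma'$ is the reflected set. The product $G_\Sigma G_{\Sigma'}$ corresponds to the symmetric difference of the two sets. If $\Sigma'\neq\Sigma$, this new set is non-empty, is invariant under the reflection $j$, and keeps the reflection invariances of $\Sigma$. After treating all $j\notin F$, the set contains every $y$. Therefore

$$G\in\mathcal M,\qquad G:\ (x,y)\leftrightarrow(-x,y)\ \text{ for all }y, \tag{12}$$

where $G$ fixes all other configurations.

## V. Group generated by the loops

### A. Double cycles

Let $B$ be a set of at least four coordinates. Two elements of $\Omega_B$ are called *independent* if they are neither equal nor opposite. For pairwise independent $x,y,z$, define in cycle notation

$$\langle x,y\rangle=(x\ \,y)(-x\ \,{-y}),\qquad\langle x,y,z\rangle=(x\ \,y\ \,z)(-x\ \,{-y}\ \,{-z}).$$

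These permutations act on $\Omega$ by leaving the coordinates outside $B$ unchanged. Let $\mathcal A_B$ be the group generated by the double three-cycles $\langle x,y,z\rangle$.

This group induces all the even permutations of the opposite pairs $\{x,-x\}$, of which there are at least eight. It also contains $\langle x,y,-z\rangle^{-1}\langle x,y,z\rangle$, which reverses the two pairs $\pm y$ and $\pm z$ and fixes everything else. This gives the first two of the following properties.

- (a) Its index in the group of all permutations of $\Omega_B$ commuting with $x\to-x$ is at most 4.
- (b) It is transitive on the ordered triples of pairwise independent configurations.
- (c) It equals its commutator subgroup. Indeed, each generator is the commutator of two generators whose supports share a single opposite pair.

**Lemma 2.** In case (B), $\mathcal M$ contains $\mathcal A\equiv\mathcal A_{\{1,\dots,m\}}$.

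We prove $\mathcal A_B\subset\mathcal M$ by induction on $|B|$, starting from $|F|+1$. By Eq. (8), one set $B$ of each size suffices. Commutators are used to add control bits, as in the theory of reversible circuits [20].

### B. Initial step

Take $B=F\cup\{j\}$ with $j\notin F$. On $\Omega_B$, Eq. (12) reads $G=\langle z,z^F\rangle$ with $z=(x,+)$. After conjugation by $W$, the group $\mathcal M$ contains $\langle z,z^{F'}\rangle$ for every $z\in\Omega_B$ and every $F'\subset B$ of size $|B|-1$.

The product of two reversals $F'$ reverses two arbitrary coordinates. Since $|F'|$ is odd, the $|B|$ reversals generate all the sign changes, and thus form a basis of that group. So the graph with edges $\{z,z^{F'}\}$ is a hypercube, which remains connected when one vertex is removed.

Let $z$ and $z'$ be independent. Choose a self-avoiding path $z=z_0,z_1,\dots,z_d=z'$ that avoids $-z$. Conjugating $\langle z,z_i\rangle$ by $\langle z_i,z_{i+1}\rangle$ gives $\langle z,z_{i+1}\rangle$. Hence $\langle z,z'\rangle\in\mathcal M$. Every double three-cycle is a product of two such elements, so $\mathcal A_B\subset\mathcal M$.

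### C. Adding one coordinate

Assume the claim for sets of size $r\ge4$, and write $C=B_0\cup\{i,j\}$ with $|B_0|=r-1$. Fix pairwise independent $x,y,z\in\Omega_{B_0}$. The group $\mathcal M$ contains

$$c=\langle(x,+),(y,+),(y,-)\rangle\ \text{ on }B_0\cup\{i\},\qquad c'=\langle(x,+),(z,+),(z,-)\rangle\ \text{ on }B_0\cup\{j\}.$$

On $\Omega_C$, the only points moved by both are $\pm(x,+,+)$. Their commutator is therefore a double three-cycle on the triple

$$(x,+,+),\quad(y,+,+),\quad(z,+,+). \tag{13}$$

It remains to send any pairwise independent triple of $\Omega_C$ onto the triple (13). Two independent configurations become equal or opposite upon deleting a coordinate for at most one choice of that coordinate. Since $|C|\ge5$, some coordinate can be deleted while the triple stays pairwise independent. Using $W$, we may assume that it is $j$.

By (b), an element of $\mathcal A_{B_0\cup\{i\}}$ sends the triple to $(x,+,\eta_1),(y,+,\eta_2),(z,+,\eta_3)$ for some signs $\eta$. An element of $\mathcal A_{B_0\cup\{j\}}$ then sets the three $\eta$ to $+$.

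All these elements commute with the global reversal of $\Omega_C$. By conjugation and inversion, $\mathcal M$ thus contains every double three-cycle of $\Omega_C$. ∎

## VI. Consequences for the even and odd zero modes

Multiplication by $\Upsilon$ replaces each monomial by its complement, up to a phase. It preserves the Schmidt ranks and the algebraic degree, so it suffices to study $\Gamma_s$ with a non-constant $s$.

### A. Algebraic degree

If $\Gamma_s$ were expressible by radicals, $\mathcal M$ would act on its branches through a solvable group. By (c), the subgroup $\mathcal A$ would act trivially. As $\mathcal A$ is transitive on $\Omega$, the pattern $s$ would be constant, which is a contradiction.

Now let $s$ be balanced. Among the $h=2^{N-2}$ opposite pairs, some number $p$ carry the signs $(+,+)$, the same number carry $(-,-)$, and $h-2p$ are mixed. By (a), the orbit of $s$ has at least

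$$\frac14\,\frac{h!\ 2^{h-2p}}{p!\,p!\,(h-2p)!}\ \ge\ \frac14\binom{2p}{p}2^{h-2p}\ \ge\ \frac{2^h}{4(h+1)}\ \ge\ 2^{h-N-1} \tag{14}$$

elements. This proves (B3).

The bound is optimal up to the factor $2^{N+1}$. If $V$ is a sum of products of six consecutive Majorana operators, the substitution $b_k\to-b_k$ reverses $H$. Then $E_{-\sigma}=-E_\sigma$, and $\mathcal M$ commutes with $\sigma\to-\sigma$. Every branch of the edge mode obeys $s_{-\sigma}=(-1)^ms_\sigma$, so there are at most $2^h$ branches.

In case (A) we only use Eq. (8). For $m\ge5$, the subgroup of $W$ made of even permutations and even numbers of sign changes equals its commutator subgroup. It must therefore fix any mode expressible by radicals. Its two orbits on $\Omega$ are labelled by $\prod_k\sigma_k$, so only the trivial modes and $s_\sigma=\pm\prod_k\sigma_k$ remain. This completes the proof of (A).

### B. Schmidt rank of a free projector

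Take $g=0$ and real non-zero hoppings with a simple spectrum. We claim that every projector $\pi_\sigma=\prod_k\frac{1+\sigma_k\tau_k}{2}$ satisfies

$$R_\ell(\pi_\sigma)=2^{\min(\ell,n-\ell)} . \tag{15}$$

By reflection we may assume $\ell\le m$.

Replace each monomial $\gamma_X$ by the corresponding monomial in Grassmann variables $\theta_j$ [21]. This linear map commutes with orthogonal changes of basis, so it sends $\pi_\sigma$ to

$$2^{-m}\exp\Big(\tfrac12\sum_{j,l}C_{jl}\theta_j\theta_l\Big),\qquad C=\phi(A),\quad\phi(0)=0,\quad\phi(\pm\epsilon_k)=\pm\sigma_k .$$

The factors involving only one side of the cut are invertible and do not change the rank. If the off-diagonal block of $C$ has rank $\rho$, the mixed factor is a product of $\rho$ terms $1+\theta_L\theta'_R$ with independent variables. Hence $R_\ell=2^\rho$.

Suppose that a vector $v$ and its image $Cv$ are both supported on the first $\ell$ sites. Since $A$ is tridiagonal with non-zero hoppings, the first basis vector $e_1$ is cyclic, and

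$$v=f(A)e_1,\qquad Cv=\tilde f(A)e_1$$

for two polynomials of degree at most $\ell-1<m$. Then $\tilde f=\phi f$ on the spectrum of $A$. So $\tilde f-f$ and $\tilde f+f$ each have $m$ distinct roots, and both vanish identically. Thus $v=0$ and $\rho=\ell$, which proves Eq. (15).

### C. Schmidt rank and monomials of the zero modes

Since $s$ is not constant, there are independent $x,y\in\Omega$ with $s_x\ne s_y$. Complete them into a double three-cycle, which belongs to $\mathcal M$ by Lemma 2. It maps $s$ to a pattern $s'\ne s$ that differs from $s$ on at most two points of each cycle. At the free point of section VI B, the operator

$$\Theta=\tfrac12(\Gamma_s-\Gamma_{s'})$$

is therefore a signed sum of between one and four projectors $\pi_\sigma$.

Among at most four points of $\Omega$, one can be isolated by fixing at most two coordinates. Indeed, choose a coordinate that is not constant on the set, keep its less frequent value, and repeat. For some $\sigma,k,l$, one thus has

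$$\pi_\sigma=\pm\,\Theta\ \frac{1+\sigma_k\tau_k}{2}\ \frac{1+\sigma_l\tau_l}{2}. \tag{16}$$

Each $\tau_k$ is a product of two linear operators. Splitting both at the cut shows that $R_\ell(1\pm\tau_k)\le4$. With Eq. (15), we obtain

$$2^{\min(\ell,n-\ell)}\le16\,R_\ell(\Theta)\le32\max\{R_\ell(\Gamma_s),R_\ell(\Gamma_{s'})\}. \tag{17}$$

The projector $\pi_\sigma$ contains monomials of sizes $0$ and $2m$. Each of the two last factors in Eq. (16) changes the size of a monomial by at most 2. So $\Theta$ contains a monomial of size at most 4 and one of size at least $2m-4$. Each of these occurs in $\Gamma_s$ or in $\Gamma_{s'}$.

Each of these properties states that some minor or some coefficient is non-zero on one branch at one point. Since $\Gamma_s$ and $\Gamma_{s'}$ are branches of the same algebraic function, this minor or coefficient does not vanish identically on any branch. It depends only on $K/g$. At any fixed $g\ne0$, its real zeros therefore have Lebesgue measure zero.

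There are finitely many patterns $s$ and cuts $\ell$, so (B1) follows. So does (B2), because $2m-4=2N-6$ and the complement of a monomial of size at most 4 has size at least $2N-5$. ∎

### D. Pseudo-Majorana fermions

In the diagonal form of [1], the pseudo-spins are $\tau^z_k=i\tilde b_k\tilde a_{k+1}$, and the remaining operator $\tilde a_1$ is a balanced odd mode. In case (B), the theorem applies to $\tilde a_1$ and to every $\tau^z_k$, whatever the labelling.

By submultiplicativity, at least one member of each pair $(\tilde b_k,\tilde a_{k+1})$ has a Schmidt rank at least $2^{(\ell-5)/2}$ across a given cut $\ell\le m$. The compact formulas found for five Majorana fermions thus have no counterpart at large size.

## VII. Example with four-Majorana interactions between neighbors

The standard interaction

$$V=\sum_{j=1}^{n-3}G_j\,\gamma_j\gamma_{j+1}\gamma_{j+2}\gamma_{j+3},\qquad G_j\ne0, \tag{18}$$

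belongs to case (B) for $N\ge5$. The $G_j$ may be uniform or random.

The exact modes of integrable chains need not square to the Identity in finite size. For this example, we can also exclude modes of that kind.

**Proposition.** Let $N\ge5$ and let $\ell\le N-1$ be even. For almost all $K$, the following holds. If an odd operator $Z(g)=\Gamma_0+gZ_1+o(g)$ commutes with $H$ and has $R_\ell(Z(g))\le r$ for all small $g>0$, then

$$r\ge\frac{\ell}{5}-2 . \tag{19}$$

*Proof.* The operator $(Z(g)-\Gamma_0)/g$ has rank at most $r+2$, and so does its limit $Z_1$. Thus $Y=\frac12(Z_1-\Gamma_0Z_1\Gamma_0)$ satisfies $R_\ell(Y)\le5(r+2)$. At first order in $g$, the conservation law gives

$$[H_0,Y]=-[V,\Gamma_0],\qquad\{Y,\Gamma_0\}=0 . \tag{20}$$

Odd operators that anticommute with $\Gamma_0$ are the odd polynomials in the non-zero modes. The map $[H_0,\cdot\,]$ is invertible on them whenever the free spectrum is simple. So $Y$ is unique and, up to the normalization of Eq. (7), it is a rational function of $K$. It suffices to find one point where $R_\ell(Y)\ge\ell$.

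Set $K_\ell=0$, with all other hoppings non-zero and the $\epsilon_k$ rationally independent. This is possible close to a dimerized chain, where the $\epsilon_k$ vary independently. The left part has $\ell$ distinct eigenvalues $\lambda$. The right part carries $\Gamma_0$, and has $m'=(n-\ell-1)/2\ge\max(2,\ell/2)$ pairs of opposite eigenvalues $\mu$.

Consider the terms with one Majorana operator on the left and two on the right. This class is preserved by $[H_0,\cdot\,]$, and in $[V,\Gamma_0]$ it comes only from $G_\ell$. In the eigenmode basis, the coefficient of the modes $(\lambda;\mu,\mu')$ in $[V,\Gamma_0]$ is proportional to a product $p_\lambda\,q_{\mu\mu'}$.

- The factor $p_\lambda$ is the component of the eigenvector $\lambda$ on the end site $\ell$, which is non-zero.
- The factor $q_{\mu\mu'}$ is the determinant of the eigenvectors $0,\mu,\mu'$ on the sites $\ell+1,\ell+2,\ell+3$. These components are the first one times polynomials of degrees $0,1,2$ in the eigenvalue. So $q_{\mu\mu'}$ is a non-zero multiple of $\mu\mu'(\mu-\mu')$.

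The corresponding block of $Y$ is therefore proportional to

$$\frac{p_\lambda\,q_{\mu\mu'}}{\lambda+\mu+\mu'} . \tag{21}$$

The pairs with $\mu\ne\pm\mu'$ give $2m'(m'-1)\ge\ell$ distinct sums. Up to non-zero row and column factors, Eq. (21) is a Cauchy matrix, and it has rank $\ell$. ∎

## VIII. Conclusion

For random Majorana chains respecting $P$ and $T$, the flavor content of the bulk interactions decides whether the exact edge mode has a compact form. Interactions involving only the flavor $b$ leave it linear. Any other bulk interaction makes the Schmidt rank of all non-trivial normalized zero modes maximal up to a constant factor, and makes the algebraic degree of the edge mode doubly exponential. This answers the question of arbitrary sizes raised in [1]. For interactions chosen independently of the random hoppings, it also gives a converse to the construction of [11].

The scope is limited in three ways.

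(i) The statements concern exact operators and do not bound the magnitude of the coefficients. They are compatible with exponentially localized modes and with accurate MPO approximations, as expected in the Many-Body-Localized phase.

(ii) They hold for almost all hoppings. The solvable models of [7–11] escape them through vanishing or related couplings. Some condition on the position of the interaction is also needed, since $V=\Upsilon a_j$ gives a model that is quadratic in $n+1$ Majorana operators in a fixed parity sector.

(iii) For non-normalized modes, we have only obtained the linear bound of Eq. (19), for the interaction (18) and for modes connected to $\Gamma_0$. A classification of all conserved operators of bounded bond dimension remains open.

## Appendix: Dictionary with quantum spin chains

With $a_j=(\prod_{k<j}\sigma^z_k)\sigma^x_j$ and $b_j=(\prod_{k<j}\sigma^z_k)\sigma^y_j$, the free Hamiltonian is the random quantum Ising chain without field on the last spin,

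$$H_0=-\sum_{j=1}^{N-1}\left(K_{2j-1}\sigma^z_j+K_{2j}\sigma^x_j\sigma^x_{j+1}\right).$$

The interaction (18) consists of the terms $\sigma^z_j\sigma^z_{j+1}$ and $\sigma^x_j\sigma^x_{j+2}$. Each of them, placed in the bulk, is enough for case (B). An example of case (A) is

$$b_jb_{j+1}b_{j+2}b_{j+3}=-\sigma^x_j\sigma^y_{j+1}\sigma^x_{j+2}\sigma^y_{j+3}.$$

For an operator of definite parity, the matrix $c$ of Eq. (5) splits into two blocks. The Jordan–Wigner string multiplies the left factors of one block by an invertible operator. So $R_{2j}$ is the usual operator Schmidt rank across the bond between the spins $j$ and $j+1$.
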